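# The chaotic fixed points of the Feigenbaum graph renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing the nodes of degree two defines a renormalization of horizontal visibility graphs. This flow has been thought to carry every chaotic Feigenbaum graph to the graph of uncorrelated noise. We show that the noise graph is not a fixed point, and we determine where the flow goes. For a class of unimodal maps that contains almost every chaotic Logistic map, it converges to a fixed point built on a travelling wave, whose degree distribution we derive exactly. The limit depends on the map only through the smallest positive multiplier Λ of a periodic orbit in the attractor. For Λ ≥ 2.1555… it is universal, it also attracts noise, and a fraction 0.2070… of its nodes have degree two, rather than 1/3. Below this threshold it varies with Λ.

## Introduction

The horizontal visibility (HV) algorithm [1] turns a time series into a graph. Luque, Lacasa, Ballesteros and Robledo [2, 3] applied it to the attractors of unimodal maps and organized the resulting Feigenbaum graphs with a renormalization group (RG) operator $\mathcal R$. They found two fixed points exactly: a chain $G_0$, reached from periodic attractors, and a self-similar graph $G_\infty$ at the onset of chaos. For chaotic attractors they argued that $\mathcal R$ destroys correlations, so that the flow ends at the graph $G_{\rm rand}$ of independent data, with $P(k)=\frac13(\frac23)^{k-2}$. The same diagram was later drawn for intermittency [4] and is recalled as the standard picture in [5]. Its chaotic branch was not proved.

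Here we solve that branch and find a different answer. The operator $\mathcal R$ strips the leaves of the Cartesian tree [6] of the series. For independent data this is a random binary search tree, whose height has the growth constant found by Devroye [7] and a travelling-wave law [8, 9]. Tree pruning has been studied in other settings [10], and a travelling wave has been conjectured to govern leaf removal in random recursive trees [11]. Limit laws for the records of chaotic series are also known [12], but the RG flow is controlled by their large deviations. We obtain these for nonuniformly expanding maps, and then adapt the sign-change argument of Kolmogorov, Petrovskii and Piskunov [13] to prove convergence of the whole graph.

## Model: renormalized Feigenbaum graphs

Let $(x_i)_{i\in\mathbb Z}$ be a stationary series with distinct values. Its HV graph $G$ links $i<j$ when every datum between them is below both $x_i$ and $x_j$. The nodes of degree two are the local minima. The operator $\mathcal R$ deletes them, which leaves the HV graph of the remaining data. We root $\mathcal R^tG$ at a typical surviving node, and convergence means convergence in law of every ball around the root. Since $\mathcal R$ is local, any limit of its flow is a fixed point.

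Call $j$ an *ancestor* of $i$ if $x_j$ is the largest datum between $i$ and $j$, ends included. The ancestors of $i$ are thus the successive records met on moving away from $i$, and they define the Cartesian tree. The *height* $H(W)$ of an interval $W$ is the largest number of ancestors inside $W$ that one of its nodes has, with $H(\emptyset)=0$. Node $i$ becomes a local minimum once its descendants are gone. It is therefore deleted at step $\tau_i$, the height of its subtree.

We consider $C^3$ unimodal maps $f$ of $[0,1]$ with negative Schwarzian derivative, symmetric about $c=1/2$, with $f(0)=0$, $f'(0)>1$ and $f''(c)<0$. Write $c_n=f^n(c)$. We call $f$ *admissible* if:

- $|(f^n)'(c_1)|$ grows exponentially (the Collet–Eckmann condition);
- for $y=c$ and for every periodic point $y$, we have $c_n\ne y$ for all $n\ge1$ and $\frac1n\log|c_n-y|\to0$.

Such a map has an absolutely continuous invariant probability $\nu$. Its support, the attractor, is a cycle of $m$ disjoint bands. The Feigenbaum graph of $f$ is the HV graph of the stationary orbit with law $\nu$. Put

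$$\Lambda=\min\{(f^p)'(y):\ y\text{ in the attractor},\ f^p(y)=y,\ (f^p)'(y)>0\},$$

where $p$ need not be the least period. Multipliers grow exponentially with the period [14], so the minimum exists and exceeds 1. For independent data with a continuous law we set $\Lambda=\infty$.

For $b>0$ let $\gamma(b)=2e^b-1$ and $v(b)=\gamma(b)/b$. The function $v$ decreases to its minimum $v_*=4.311\ldots$, Devroye's constant, at $\beta_*=\log(v_*/2)=0.768\ldots$. For $b\le\beta_*$ consider

$$\Phi'(s)=\Phi\big(s+1/v(b)\big)^2-\Phi(s),\qquad \Phi(-\infty)=1,\quad\Phi(0)=\tfrac12,\quad\Phi(\infty)=0.\tag{1}$$

Equivalently $\Phi(s)=\mathbb E\,\Phi(s+1/v(b)-E)^2$, with $E$ a standard exponential variable. By [15, Theorem 1.1] there is a unique decreasing solution. It has the form $\Phi_b(s)=\mathbb E\exp(-We^{\gamma(b)s})$ with $W>0$, and $\mathbb EW<\infty$ when $b<\beta_*$. Since $|\Phi_b'|\le1$, uniqueness makes $\Phi_b$ continuous in $b$.

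## Results

We first note that $G_{\rm rand}$ cannot be a limit of the flow. For independent data, the subtree of a node has size $n$ with probability $2/((n+1)(n+2))$. Hence $\mathbb P(\tau_0=1)=\frac13$ and $\mathbb P(\tau_0=2)=\frac16+\frac1{10}\cdot\frac13=\frac15$. So $\mathcal RG_{\rm rand}$ has $P(2)=\frac3{10}\ne\frac13$. The true limits are as follows.

**Theorem.** *Let $G$ be the Feigenbaum graph of an admissible map, or $G_{\rm rand}$. Put*

$$\beta=\min(\beta_*,\log\Lambda),\qquad v=v(\beta).$$

*Then $\mathcal R^tG$ converges to a fixed point $G_\beta$ of $\mathcal R$, whose law depends only on $\beta$. With $q(s)=1-\Phi_\beta(s+1/v)^2$ and $\rho=\int e^{-s}q(s)\,ds$, its degree distribution is given for $|w|<3/2$ by*

$$\sum_{k\ge2}P(k)w^{k-2}=\frac w{2-w}+\frac{2(w-1)^2}{\rho\,(3-2w)}\iint_{u<s}e^{-u-(2-w)(s-u)}q(u)q(s)\,du\,ds.\tag{2}$$

*Moreover $P(2)=1-e^{-1/v}\le1-e^{-1/v_*}=0.2070\ldots$, and $P(k)\sim C(2/3)^k$ with $C>0$.*

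**Corollary.**

(a) *The theorem applies to the Logistic map $\mu x(1-x)$ for almost every $\mu$ without an attracting cycle.*

(b) *For a set of $\mu$ of positive measure the limit is $G_{\beta_*}$, the same as for noise.*

(c) *There are admissible maps with arbitrarily small $\beta$, so the limit is not the same for all unimodal maps.*

We derive the theorem from four properties of the series, then verify these for admissible maps, and finally prove the corollary.

### Four properties of the series

If there are several bands, the data between consecutive visits to the top band always have the same order. All these gaps are emptied at the same RG step, before any top-band node is deleted. We may therefore keep only the top-band subseries.

Replace each datum by its *level* $z_i$, minus the logarithm of the marginal probability of exceeding $x_i$. Levels are standard exponential variables and give the same graph.

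Below, $Z$ is a large parameter and $\gamma=\gamma(\beta)=\beta v$. An event is *negligible* if its probability is at most $e^{-AZ}$, where $A$ can be made as large as we wish by enlarging other constants. Constants $C,a>0$ may change from line to line, and we omit integer parts.

**(I)** For every $A$ there is $K$ with the following property, where $g=KZ$. Blocks of the series in $[-e^{AZ},e^{AZ}]$ that are separated by gaps of length at least $g$ can be coupled to independent blocks with the same individual laws. Outside an event of probability $e^{-AZ}$, the levels in the two versions are in the same order and differ by at most $e^{-AZ}$.

**(II)** For fixed $n$ and $K$, distinct times $|i_l|\le KZ$ and thresholds $0\le\zeta_l\le KZ$,
$$\mathbb P(z_{i_1}>\zeta_1,\dots,z_{i_n}>\zeta_n)\le e^{-\zeta_1-\dots-\zeta_n+o(Z)}.$$

**(III)** For fixed $K$, uniformly in $k$ and $0\le\zeta\le KZ$,
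$$\mathbb P\big(H([-KZ,KZ])\ge k,\ z_0>\zeta\big)\le\Lambda^{-k}e^{-\zeta+o(Z)}.$$
If $\Lambda=\infty$, this holds with any finite number in its place. If $\Lambda<\infty$, there is also $p$ such that node 0 has at least $k$ ancestors in $[0,pk]$ with probability at least $a\Lambda^{-k}$.

**(IV)** For all $A,\varepsilon>0$ there are $\eta,K>0$ such that, outside an event of probability $e^{-AZ}$, node 0 has at most $\varepsilon Z$ ancestors of level at most $\eta Z$ at distance more than $KZ$.

Levels have a bounded density, so the coupling in (I) also preserves comparisons with $e^{O(Z)}$ prescribed thresholds. Applied to single terms spaced $g$ apart, (I) shows that $Z^3e^\zeta$ consecutive terms include a level above $\zeta\le Z$, outside a negligible event.

For independent data, (I) and (II) are trivial. Property (III) holds because the number of records among $n$ terms has exponential moments bounded by powers of $n$. Property (IV) holds because record levels form a Poisson process of unit rate.

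### Height of the tree

Let $D(z)$ be the number of ancestors of node 0 with level at most $z$.

**Lemma 1.** *Uniformly for $k=O(Z)$, $\ \mathbb P(D(Z)\ge k)\le e^{-\beta k+(\gamma-1)Z+o(Z)}$.*

*Proof.* Fix $\varepsilon$ and take $\eta$ and a central window of length $O(Z)$ from (IV). Outside a negligible event, $D(Z)\le D_1+D_2+\varepsilon Z$. Here $D_1$ counts ancestors in the window, and $D_2$ counts those outside it with levels in $(\eta Z,Z]$. By (III), $\mathbb Ee^{\beta D_1}\le e^{o(Z)}$.

Fix a large integer $N$ and cut the two half-lines outside the window into intervals of length $g$. For each residue modulo $N$, thin the series by deleting the intervals with that index residue, together with everything between the window and the first of them.

By (II), outside a negligible event, no stretch of length $Ng$ within distance $Z^3e^Z$ has more than $C$ levels above $\eta Z$. For some residue, therefore, at most $D_2/N+O(1)$ of the $D_2$ ancestors are deleted. The others are records of the thinned series. By (I), we may treat its blocks as independent of each other and of $D_1$.

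In an independent, identically distributed sequence of blocks, those whose maximum is a record form a Poisson process. Its intensity is the law of a block divided by the probability that a block has a larger maximum [16, Ch. 4]. Blocks with maximum at most $Z$ have total intensity at most $Z$. Those that also contain two levels above $\eta Z$ have intensity at most $e^{-\eta Z+o(Z)}$, as one sees from (II) by summing over unit ranges of the maximum.

Each block contributes at most $C$ records above $\eta Z$, and no record below $Z$ follows the first block that exceeds $Z$. So on each side the count is bounded by a variable $X$ with
$$\mathbb Ee^{\beta X}\le e^{(e^\beta-1)Z+O(1)}.$$
Since $2(e^\beta-1)=\gamma-1$, Markov's inequality gives the claim up to a factor $e^{\beta(\varepsilon Z+k/N)}$. Let $\varepsilon\to0$ and $N\to\infty$. ∎

**Lemma 2.** *For every $\varepsilon>0$, $\ H([1,e^Z])\ge(v-\varepsilon)Z$ outside a negligible event.*

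*Proof.* Take $b=\beta$ if $\beta<\beta_*$, and $b$ slightly below $\beta_*$ otherwise. Then $I=2(be^b-e^b+1)<1$. Fix $\theta<1-I$ and $\eta$, both small and positive, and a large $R$. Put $s=\lceil e^b\log R\rceil$ and $n_j=R^je^{\eta Z}$ for $0\le j\le J$, where $J$ is the last index with $n_J\le e^Z$. Put $k=(1-I-\theta)Z/\log\Lambda$ if $\beta<\beta_*$, and $k=0$ otherwise.

Consider the following events, with mirror images of the shells on the left.

- *Core:* node 0 has at least $k$ ancestors in $[0,pk]$.
- *Shell 0:* no level in $(pk+g,n_0]$ exceeds $\log n_0$.
- *Shell $j\ge1$:* the series restricted to $(n_{j-1}+g,n_j]$ has at least $s$ records above $\log n_{j-1}$ and no level above $\log n_j$.

Properties (I) and (II) imply Leadbetter's mixing and anticlustering conditions, so rescaled high levels converge to a Poisson process [17, Ch. 5]. Thus shell 0 has probability bounded below, and the probability of shell $j\ge1$ tends uniformly to a limit $\pi$.

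To bound $\pi$, measure time in units of $n_{j-1}$ and levels from $\log n_{j-1}$. The $s$-th record lies below $\log(R/4s)$ with probability $\mathbb P(\mathrm{Poisson}(\log(R/4s))\ge s)$. Given this, its mean waiting time is at most $R/4$, so it arrives within time $R/2$ with probability at least $1/2$. No later point of the shell exceeds $\log R$ with probability at least $1/e$. For large $R$ this gives $\pi^2\ge R^{-I-\theta}$, and hence $R\pi^2>2$.

Let $\Pi_j$ be the product of the probabilities of the core and of the shells up to index $j$ on both sides. Then $n_j\Pi_j$ grows geometrically, and our choice of $k$ gives $e^Z\Pi_J\ge1$.

Call node 0 *good* if all these events occur and no level exceeds $\eta Z$ at the $O(Z^2)$ positions of $[-n_J,n_J]$ outside the shells. To bound a failure at one such position, drop the two adjacent shells and use (I), together with (III) if the position is near the core. The bound is $\Pi_Je^{-\eta Z+o(Z)}$. So a node is good with probability $(1+o(1))\Pi_J$. A good node has at least $k+2sJ$ ancestors within distance $e^Z$.

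Let $X$ count the good nodes in $[1,e^Z]$. For two nodes at a distance in $[3n_j,3n_{j+1})$, keep only the core and the shells up to $j$ of the right node, and drop the right shells $j+1,j+2$ of the left node. The remaining events are separated, so both nodes are good with probability at most $C\Pi_J\Pi_j$. Summing gives
$$\mathbb EX^2\le C\,\mathbb EX\,(n_0+\mathbb EX),$$
and hence $\mathbb P(X>0)\ge ae^{-\eta Z}$. Repeating in $e^{2\eta Z}$ separated windows makes failure negligible.

Finally, $(k+2sJ)/Z$ can be made arbitrarily close to $(1-I)/\beta+2e^\beta=v$ when $\beta<\beta_*$, and to $2e^{\beta_*}=v_*$ otherwise. ∎

### Independence of high excursions

Call the nodes above level $z$ *peaks*, and let $\mathbb P_z$ be the law conditioned on $z_0>z$. Let $T_k$ be the peak times, with $T_0=0$. Define the marks $e_k=z_{T_k}-z$ and the excursion heights $H_k=H((T_k,T_{k+1}))$. These form a stationary sequence under $\mathbb P_z$. Put $F_h(z)=\mathbb P_z(H_0\le h)$.

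**Lemma 3.** *There is $\kappa\in(0,1/3)$ such that, for large $z$, the variables $e_k,H_k$ with $|k|\le e^{\kappa z}$ can be coupled to mutually independent exponential marks and heights of law $F(z)$. Outside an event of probability $e^{-\kappa z}$, the heights agree, and the marks have the same order and differ by at most $e^{-z}$. Also, for $h=O(z)$,*

$$1-F_h(z)\le e^{-\beta h+\gamma z+o(z)}+e^{-\kappa z},\tag{3}$$

*and $F_h(z)\to0$ if $h\le(v-\varepsilon)z$ for some fixed $\varepsilon>0$.*

*Proof.* Take $Z=z$. Let $\hat H(n)$ be the height of $(n,T-g]$, where $T$ is the first peak after $n$. We first show that $H_0=\hat H(g)$ outside an event of probability $e^{-az}$. Each of the following fails with at most such a probability, and the first four apply at both $T_0$ and $T_1$ by stationarity.

1. No other level within distance $g$ of the peak exceeds $z/3$, by (II).
2. The window of radius $g$ around the peak has height at most $z/10$, by (III).
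3. On each side, some level at a distance in $(g,e^{z/2}]$ exceeds $z/3$, by (I).
4. Once that window is cut out, each node within distance $e^{z/2}$ has fewer than $(v-\frac15)z$ ancestors below level $z$ on its own half-line. By (I) and Lemma 1, this fails with probability at most $e^{z/2-z+\beta z/5+o(z)}$.
5. $\hat H(g)\ge(v-\frac1{10})z$. This follows from (I) and Lemma 2, applied to a peak-free initial stretch of length $e^{(1-\varepsilon)z}$ with $\varepsilon$ small.

By 2 and 4, a node within $e^{z/2}$ of an end of the excursion has fewer than $(v-\frac1{10})z$ ancestors in it. By 5, a deepest node lies farther from both ends. By 1 and 3, it has no ancestor within $g$ of an end. Thus $H_0=\hat H(g)$.

Round the marks to multiples of $e^{-z}$. Apply (I) for each of the $e^{O(z)}$ relevant values of $T_k$. Up to a negligible error, $\hat H(T_k+g)$ and the next mark after $T_k+g$ are then independent of the data up to $T_k$, and have their unconditioned joint law.

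Under that law the two are nearly independent of each other. Indeed, the event that the first peak is at $n$ may be replaced by the event that $z_n>z$ and there is no peak up to $n-g$. By (II), the total error over $n\le z^3e^z$ is at most $e^{-z+o(z)}$. Property (I) then separates $z_n$ from the data up to $n-g$.

Each excursion thus costs $e^{-az}$ in total variation, and ties among $M$ rounded marks cost $O(M^2e^{-z})$. Choosing $\kappa$ small proves the coupling.

Finally, $H_0$ is close in law to the unconditioned $\hat H(0)$. Summing Lemma 1 over $z^3e^z$ nodes gives (3), and Lemma 2 gives the last claim. ∎

### Convergence to a travelling wave

The function $F_t(z)$ is continuous in $z$. By Lemma 3 we can choose $\zeta_t=t/v+o(t)$ with $F_t(\zeta_t)=1/2$. Put
$$Z=\zeta_t,\qquad L=\kappa Z/10,\qquad Z_0=Z-L.$$

Consider the independent model of Lemma 3 at level $Z_0$. Let $\hat F_h(z)$ be the distribution function of the height of an excursion below $z\ge Z_0$ in that model. With probability $e^{Z_0-z}$ the excursion contains no peak. Otherwise its highest peak has level $\zeta$ with density $e^{\zeta-z}$, and splits it into two independent excursions below $\zeta$. Hence

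$$\partial_z\hat F_{h+1}=\hat F_h^2-\hat F_{h+1},\qquad\hat F(Z_0)=F(Z_0).\tag{4}$$

Conditioning on $e_0>z-Z_0$ in Lemma 3 gives $|F_h(z)-\hat F_h(z)|\le e^{-\kappa Z/2}$ for $|z-Z|\le L$.

**Lemma 4.** *We have $F_t(\zeta_t+s)\to\Phi_\beta(s)$ locally uniformly, and $\zeta_{t+1}-\zeta_t\to1/v$. For each $b<\beta$ there is $\delta>0$ such that, for large $t$,*

$$1-F_t(\zeta_t-s)\le Ce^{-\gamma(b)s}+Ce^{-2\delta Z}\qquad(0\le s\le\delta Z).\tag{5}$$

*Proof.* Fix $b<\beta$ and a real $\sigma$. By (1),
$$U_h(z)=\Phi_b\big(z-Z-\sigma-(h-t)/v(b)\big)$$
solves the system in (4). Writing $j=t-h\ge0$ and using (3), we have

$$1-U_h(Z_0)\le Ce^{bj-\gamma(b)L},\qquad1-F_h(Z_0)\le e^{\beta j-\gamma L+o(Z)}+e^{-\kappa Z_0}.$$

The difference $d=\hat F-U$ solves the linear system
$$\partial_zd_{h+1}=(\hat F_h+U_h)\,d_h-d_{h+1}.$$
For any bounded solution of this system, the value at $(t,Z_0+\ell)$ is a combination of the initial values at $h=t-j$, with coefficients between 0 and $e^{-\ell}(2\ell)^j/j!$. For $\ell=L$, this bound times $e^{bj-\gamma(b)L}$ is the Poisson distribution of mean $2e^bL$. The same holds with $\beta$ in place of $b$. So the two solutions draw on well-separated parts of their initial data.

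Put $j_0=(e^b+e^\beta)L$. Let $\tilde d$ solve the same linear system with initial values $1-U_h$ for $j<j_0$, and $-(1-F_h)$ for $j\ge j_0$. The discarded terms lie in exponentially small Poisson tails, apart from a contribution of order $e^{L-\kappa Z_0}$. At $z=Z-s$ the bound on the coefficients is larger by at most $e^s$. So for some $\delta\in(0,\kappa/10)$,

$$|d_t(z)-\tilde d_t(z)|\le e^{-2\delta Z}\qquad(Z-\delta Z\le z\le Z+O(1)).$$

For $j\ge j_0$ we have $\tilde d_h\le0$ at all $z$. For $j<j_0$, the function $\tilde d_h$ is first nonnegative and then nonpositive, where either phase may be empty. This follows by induction on $h$: the function $e^z\tilde d_{h+1}$ starts nonnegative, and its derivative has the sign of $\tilde d_h$.

If $\sigma<0$, then $\tilde d_t(Z)>0$ for large $t$, so $\tilde d_t\ge0$ before $Z$. This proves (5). If $\sigma>0$, then $\tilde d_t\le0$ after $Z$. The functions $\hat F_t(Z+\cdot)$ are 1-Lipschitz, and letting $\sigma\to0$ shows that each of their limit points $\varphi$ satisfies

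$$\varphi\ge\Phi_b\ \text{ on }(-\infty,0),\qquad\varphi\le\Phi_b\ \text{ on }(0,\infty).\tag{6}$$

Suppose $\beta<\beta_*$. For $b\in(\beta,\beta_*)$ the same argument, with the roles of $\hat F$ and $U$ exchanged, gives the reverse inequalities. Letting $b\to\beta$ from both sides yields $\varphi=\Phi_\beta$.

Suppose $\beta=\beta_*$. Let $S$ solve the system in (4) from the step $S_h(0)=\mathbf 1_{h\ge0}$. Then $S_n$ is the tail function of the minimum, at generation $n+1$, of a binary branching random walk in which siblings share one exponential displacement. Multiplying displacements by $\gamma(\beta_*)$ and subtracting $\beta_*$ puts this nonlattice walk in the boundary case.

By Aïdékon's theorem [18], the minimum centred at $\ell_n=n/v_*+C\log n+\text{const}$ converges to a continuous law, for a suitable $C$. The limit solves (1), so the constant can be chosen with $S_n(\ell_n+s)\to\Phi_{\beta_*}(s)$.

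Take $n=v_*L/2$ and $U_h(z)=S_{h-t+n}(z-Z-\sigma+\ell_n)$. At its starting level, which exceeds $Z_0$, we have $U_h-\hat F_h\ge0$ for $h\ge t-n$ and $U_h-\hat F_h\le0$ for $h<t-n$. The induction above now gives the reverse of (6) with $b=\beta_*$. Letting $b\uparrow\beta_*$ in (6) yields $\varphi=\Phi_{\beta_*}$.

Lastly, (4) and (1) give $\hat F_{t+1}(\zeta_t+s)\to\Phi_\beta(s-1/v)$. Since $\hat F_{t+1}$ is monotone and $\Phi_\beta$ is strictly monotone, $\zeta_{t+1}-\zeta_t\to1/v$. ∎

### The limiting graph and its degree distribution

We first show that the survivors of $t$ steps lie near level $Z=\zeta_t$. Fix $b<\beta$ and take $\delta$ from Lemma 4. A survivor is the $t$-th strict ancestor of some node, and each node has only one such ancestor. By stationarity and Lemma 1,

$$\mathbb P\big(\tau_0>t,\ z_0\le(1-\delta)Z\big)\le\mathbb P\big(D((1-\delta)Z)>t\big)\le e^{-Z-(\gamma-1)\delta Z+o(Z)}.$$

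In the independent model, a peak at level $z$ survives with probability $1-\hat F_{t-1}(z)^2$. Using this model changes unconditioned probabilities by $O(e^{-Z_0-\kappa Z_0})=o(e^{-Z})$. By (5), survivors with levels in $[(1-\delta)Z,Z-\alpha]$ therefore have density at most
$$Ce^{-Z}\big(e^{-(\gamma(b)-1)\alpha}+o(1)\big).$$
Those above $Z+\alpha$ have density at most $e^{-Z-\alpha}$. Since $\gamma(b)>1$, Lemma 4 gives

$$e^{\zeta_t}\,\mathbb P(\tau_0>t)\to\rho<\infty.\tag{7}$$

It also follows that the fraction of survivors below $\zeta_t-\alpha$ vanishes as $\alpha\to\infty$, uniformly for large $t$.

Fix $\alpha$ and apply Lemma 3 at level $\zeta_t-\alpha$. The marks and the shifted heights $H_k-t$ converge to independent variables, with $\mathbb P(H_k-t\le j)\to\Phi_\beta(-\alpha-j/v)$. These variables determine which peaks survive. So the relative order of $2r+1$ consecutive surviving peaks around the root converges to a law depending only on $r$, $\alpha$ and $\beta$.

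Reinserting the lower survivors changes this pattern with probability at most $O(r)$ times their fraction. Letting $\alpha\to\infty$, the order patterns of all survivors converge to limits depending only on $\beta$.

The number of survivors between the root and its nearest higher survivor on either side is tight. This is clear among surviving peaks, and each gap between them holds a bounded mean number of lower survivors. All neighbours of a node lie between those two higher survivors, inclusive. Hence the convergence of patterns gives convergence of every ball. The limit $G_\beta$ is a fixed point, and (7) gives

$$P(2)=1-\lim_{t\to\infty}\frac{\mathbb P(\tau_0>t+1)}{\mathbb P(\tau_0>t)}=1-e^{-1/v}.$$

For the full distribution, take an excursion below level $\zeta_t+s$ in the limiting independent model. Let $n(s)$ count its surviving peaks that are records when read from one end. Put $Y(s)=\mathbb Ew^{n(s)}-1$ for $0\le w\le1$.

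If the highest peak has level $\zeta_t+u$, it survives with probability $q(u)$. In that case it adds one to the count of the nearer subexcursion, and otherwise both counts vanish. Splitting as in (4) gives $Y'=(w-1)(Y+q)$ with $Y(-\alpha)=0$. As $\alpha\to\infty$,

$$Y(s)=(w-1)\int_{-\infty}^se^{(w-1)(s-u)}q(u)\,du.$$

A survivor's degree is 2 plus the counts of its two independent subtrees, so

$$\sum_kP(k)w^{k-2}=\frac1\rho\int e^{-s}\big[(1+Y)^2-(1-q)\big]\,ds.$$

Integration by parts gives
$$\int e^{-s}Y=\frac{(w-1)\rho}{2-w},\qquad(3-2w)\int e^{-s}Y^2=2(w-1)\int e^{-s}Yq,$$
and (2) follows. Since $q\le1$, the double integral in (2) is analytic for $|w|<2$. The only singularity in that disc is a simple pole at $w=3/2$, which gives $P(k)\sim C(2/3)^k$.

### The four properties for admissible maps

In this subsection time counts iterates of $f$, $|\cdot|$ is Lebesgue measure, and $B(y,r)=(y-r,y+r)$. Besides the Koebe principle and Mañé's theorem [19], we use three facts about Collet–Eckmann maps.

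- **(F1)** Intervals of monotonicity of $f^n$ have length at most $Ce^{-an}$ [14].
- **(F2)** $|f^{-n}E|\le C|E|^{1/2}$ for all $n$ and Borel sets $E$, and hence $\nu(E)\le C|E|^{1/2}$ [20].
- **(F3)** The map has a Young tower with exponential tails, and $f^m$ is mixing on each band [21].

The density of $\nu$ is bounded below on the tower's base. Finitely many images of the base cover the attractor, so the density is bounded below there too. In particular, a level above $\zeta$ is preceded by a visit to $B(c,Ce^{-\zeta})$.

*Property (I).* Fix the phase of the tower so that $x_0$ lies in the top band. By mixing, the top-band subseries keeps its law. The sequence of tower symbols is absolutely regular at an exponential rate. Indeed, given the symbols up to the next return to the base, the position has a density of bounded distortion, and such densities equilibrate exponentially in total variation [22].

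Berbee's lemma [23] therefore couples the symbol blocks, each extended by $g/2$ to the right, to independent ones. They determine the next $g/2$ left–right symbols of each datum. By (F1) and (F2), they determine its level to the required precision outside a negligible event.

They also determine the order, unless two itineraries agree for $s=g/2$ symbols. Suppose that those of $x_0$ and $x_n$ do. Then, for some multiple $n'\ge s/4$ of $n$, those of $x_0$ and $x_{n'}$ agree for $s/2$ symbols. Their first $s/8$ symbols are nearly independent, and each word of that length has exponentially small probability. So agreement is exponentially unlikely in $s$, uniformly in $n$.

*A bound on visits.* Fix finitely many periodic points $y$ in the attractor. For each, let $p_y$ be the least period with positive multiplier, and let $\Lambda_y\ge\Lambda$ be that multiplier. Fix a small $r_0$ such that the return maps are smoothly linearizable on $B(y,r_0)$.

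A *visit* is a condition $x_n\in B(y,r)$ of one of two kinds:

- $y=c$, and the visit occupies the time interval $[n,n+1]$;
- $y$ is periodic, $r=r_0\Lambda_y^{-k}$, and the visit occupies $[n,n+kp_y]$.

We claim that, for a fixed number of visits with radii $r_l\ge e^{-KZ}$ occupying nonoverlapping intervals in $[-KZ,KZ]$,

$$\mathbb P(\text{all the visits occur})\le e^{o(Z)}\prod_lr_l.\tag{8}$$

Let $r_*=e^{-\varepsilon Z}$, $V=B(y,r_*)$ and $V'=B(y,r_*/2)$. By admissibility, for any $K'$ and large $Z$, the interval $V$ contains no $c_j$ with $1\le j\le K'Z$. We need three estimates.

(i) For every $n\ge0$, the image of Lebesgue measure under $f^n$ has density at most $C/r_*$ on $V'$, apart from a negligible mass. For components of $f^{-n}V$ that map diffeomorphically, this is the Koebe principle. For any other component, pull $V$ back along it until the first step $j$ at which the pullback contains $c$. Then $j>K'Z$, and this pullback consists of two intervals of monotonicity of $f^j$. By (F1) and (F2), the total mass of these components is at most $C\sum_{j>K'Z}e^{-aj/2}$. Averaging over $n$ gives the same estimate for $\nu$.

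(ii) For $1\le n\le2KZ$, the image of Lebesgue measure on $B(c,r)$ has density at most $Cr/r_*$ on $V'$. Indeed, every component of $f^{-n}V$ now maps diffeomorphically and omits $c$. If its pullback of $V'$ meets $B(c,r)$, one flank of its pullback of $B(y,\frac34r_*)$ lies between that set and $c$. By Koebe, this whole pullback lies in $B(c,Cr)$. These pullbacks are disjoint, and summing over them proves the estimate.

(iii) During a periodic visit, Lebesgue measure on $B(y,r)$ is carried to a measure of density at most $Cr$, by linearization.

Discard the visits with $r>r_*/2$, and apply (i)–(iii) to the others in time order. Each visit loses at most a factor $Ce^{\varepsilon Z}$. Since $\varepsilon$ is arbitrary, (8) follows. Taking only visits to $c$ gives (II).

*Property (III).* Suppose that a node has $k$ ancestors in a window of length $O(Z)$. On each side of it they form a monotone sequence, which we read forward in time. Call a step of this sequence *slow* if it lasts at most $N$ iterates and changes $x$ by less than $\theta$. All but $CZ/N+O(1/\theta)$ steps are slow.

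For $\theta$ small, compactness shows that a slow step of duration $p$ starts very near one of the finitely many points $y$ of the attractor with $f^p(y)=y$. It may cross $y$, which happens at most once in each monotone sequence. Otherwise $p\ge p_y$, and the step multiplies the linearized distance to $y$ by at least $\Lambda_y$.

By monotonicity, that distance never decreases between steps of this second kind. So $k_y$ such steps force a visit of radius $r_0\Lambda_y^{-k_y}$, which begins with the first step and ends no later than the last. These visits do not overlap. They also do not overlap a visit to a small neighbourhood of $c$.

Their times and depths can be chosen in polynomially many ways. Hence (8) gives the upper bound in (III) with $k-CZ/N-O(1)$ in place of $k$. Now let $N\to\infty$.

For the lower bound, let $y$ be the largest point of an orbit that attains $\Lambda$. If $x_0\in(y,y+a\Lambda^{-k})$ with $a$ small, then $x_0<x_{p_y}<\dots<x_{kp_y}$ are successive records. This interval lies in the attractor, whose endpoints are postcritical, so its probability is at least a constant times $\Lambda^{-k}$.

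*Property (IV).* We use a form of backward contraction, an idea taken from [24]. For small $r$,

$$|W|\le r^{2.4}\quad\text{if }W\text{ meets }f(B(c,4r))\text{ and }f^s:W\to B(c,4r)\text{ is a diffeomorphism}.\tag{9}$$

For $s>C\log(1/r)$ this follows from (F1). For smaller $s$, admissibility extends the diffeomorphism onto $B(c,\sqrt r)$, with a domain that omits $c_1$. The flank between $W$ and $c_1$ has length $O(r^2)$, so Koebe gives $|W|\le Cr^{2.5}$.

Fix $\Delta\le0.1$, then a small $r_0$ depending on $\Delta$. Put $r_j=r_0e^{-j\Delta}$ and $A_j=B(c,r_j)\setminus B(c,r_{j+1})$. The points just before two consecutive ancestors are both closer to $c$ than every point between them. So consider orbit segments from $A_j$ to $A_{j'}$ whose intermediate points avoid $B(c,0.9r)$, where $r=\max(r_j,r_{j'})$.

Pull $B(c,4r)$ back along such a segment to an interval $W$ containing its second point. Inductively, every pullback on the way avoids $B(c,r/2)$. Otherwise its image would span a distance of order $r^2$ near $c_1$, contrary to (9). So $W$ maps diffeomorphically onto $B(c,4r)$.

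The corresponding pullbacks of $B(c,r/2)$ are first-entry domains, and are therefore pairwise disjoint. By (9) they lie within $r^{2.4}$ of $f(A_j)$, so their total length is at most $C\Delta r^2$. Also $|f'|\ge ar_j$ on $A_j$. By Koebe, all these segments together carry Lebesgue measure on $A_j$ to a density on $A_{j'}$ of at most

$$C\Delta\,r/r_j\le C\Delta\,e^{\Delta|j-j'|},$$

with $C$ independent of $\Delta$.

By (F2), levels at most $\eta Z$ involve only the first $J=3\eta Z/\Delta$ annuli. There are at most $2^{J+k+1}$ monotone sequences of $k$ such annuli. The points that start a chain of $k$ consecutive ancestors through them therefore have Lebesgue measure at most

$$2^{J+k+1}(C\Delta)^{k-1}e^{3\eta Z}.$$

Take $k=\varepsilon Z/2$, choose $\Delta$ small, and then choose $\eta\le\Delta/3$. By (F2), such a chain is negligible, even after summing over the $O(Z^3e^{\eta Z})$ possible starting times.

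It remains to treat an ancestor at distance more than $KZ$ that is not preceded by a point of $B(c,r_0)$. This forces the orbit to avoid $B(c,r_0)$ for about $KZ$ steps. By Mañé's theorem and (F2), that is negligible for large $K$. This proves (IV) and completes the proof of the theorem. ∎

### Proof of the corollary

(a) Avila and Moreira proved that almost every Logistic map without an attracting cycle is Collet–Eckmann with polynomial recurrence of $c$ [25], and that its critical orbit equidistributes for $\nu$ [26]. Suppose that $|c_n-y|\le e^{-an}$ infinitely often for a periodic point $y$. Along a sequence of times, the critical orbit would then spend a fixed positive fraction of its time in every neighbourhood of that cycle. This is impossible because $\nu$ has no atoms. So these maps are admissible.

(b) Arbitrarily close to $\mu=4$ there are positive-measure sets of Benedicks–Carleson parameters with the following property [27, Lemma 2.1]. In the coordinates $1-ax^2$, an orbit that stays at distance $\delta$ from the critical point for $n$ steps has derivative at least $\delta\,2^{0.3n}$ in modulus. A cycle of period $p\ge4$ thus has multiplier at least $2^{1.2}>v_*/2$ in modulus. For $p\le3$ the multipliers are close to their values at $\mu=4$, namely $\pm2^p$, and 4 at the origin. Hence $\Lambda>v_*/2$, and almost all these parameters are admissible by (a).

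(c) Take $f(x)=\mu M(4x(1-x))$, with the Möbius map $M(u)=u/(u+\theta(1-u))$. This has negative Schwarzian derivative. At $\mu=1$ the interior fixed point is $1-\sqrt\theta/2+o(\sqrt\theta)$, and its multiplier tends to $-1$ as $\theta\to0$.

For fixed $\theta$, the family $1/2\le\mu\le1$ realizes every kneading sequence [19]. Choose $RL^n$ followed by the Thue–Morse word, so that $\mu\to1$ as $n\to\infty$. That word is cube-free, so for large $n$ the map is not renormalizable and its critical orbit stays away from $c$ and from each periodic point. The map is then Misiurewicz, hence Collet–Eckmann [19], and admissible. Its single band contains the fixed point, so $\Lambda$ can be made arbitrarily close to 1. ∎

## Discussion

Together with the periodic case treated in [2], the theorem determines the RG flow for almost every Logistic parameter. The expectation that decimation removes correlations is correct for the levels of the high peaks. Survival, however, depends on the height of the whole tree beneath a peak, and this selects a travelling wave. Long stays near a weakly repelling cycle add monotone chains to the tree. They change the selected wave exactly when $\Lambda<v_*/2$.

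Differentiating (2) at $w=1$ shows that every $G_\beta$ has mean degree 4. These graphs also share the tail ratio $2/3$ with $G_{\rm rand}$, so the slope of a degree histogram does not tell them apart. Yet $P(2)\le0.2071$ separates them from the geometric law, which uniquely maximizes the entropy at mean degree 4. The coincidence between RG fixed points and entropy optima proposed in [2] therefore fails in the chaotic region.

Two questions remain open. First, the convergence theorem omits a null set of chaotic parameters, including $\mu=4$ and the band-merging points, where the critical orbit lands on a cycle. For these we have shown only that the limit cannot be $G_{\rm rand}$. Second, we do not know whether $\Lambda<v_*/2$ ever occurs within the Logistic family. If it does not, almost every chaotic Logistic map flows to the single graph $G_{\beta_*}$.
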